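# Strong merging of empirical and hierarchical Bayes posteriors in nonparametric models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the total variation distance between the maximum marginal likelihood empirical Bayes posterior and the hierarchical posterior. Rousseau and Szabo proved that the two contract at the same rate and left open whether they merge strongly. We answer this question for each of their four families of priors. For sieve priors we prove, under general conditions, that the hierarchical posterior puts almost all its mass on the one dimension that maximizes the marginal likelihood. The expected distance is $O(1/\sqrt{\log n})$ uniformly in the truth, and this order is exact. We also locate the threshold on the tail of the hyper-prior, which geometric and Poisson hyper-priors violate. Random histograms merge at a polynomial rate, while Gaussian priors with a continuous hyper-parameter give asymptotically singular posteriors. Applications include regression with general design, classification and density estimation.

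## 1. Introduction

A nonparametric prior $\Pi(\cdot|\lambda)$ usually depends on a hyper-parameter $\lambda$, such as a dimension, a scale or a regularity. The hierarchical Bayes approach gives $\lambda$ a hyper-prior $\pi$. The empirical Bayes approach replaces $\lambda$ by the maximum marginal likelihood estimator (MMLE). The second is often presented as an approximation of the first, which is fully justified only if the two posteriors merge strongly, that is, in total variation.

Petrone, Rousseau and Scricciolo [14] proved strong merging in regular parametric models, and [17] refined their results to higher order. In nonparametric models the general theory concerns contraction rates [4, 18, 21] and the coverage of inflated credible balls [19]. In particular, Rousseau and Szabo [18] showed that both posteriors contract at the same oracle rate. They noted that their results leave strong merging open, and that it would need a much finer analysis.

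In this paper we carry out that analysis. More precisely, let $\mathbf x_n$ be the observations and set
$$m(\lambda)=\int p^n_\theta(\mathbf x_n)\,d\Pi(\theta|\lambda),\qquad \hat\lambda\in\operatorname{argmax}_{\lambda\in\Lambda_n}m(\lambda).$$
Writing $\Pi(\cdot|\mathbf x_n)$ for the hierarchical posterior, we study
$$\Delta_n=\sup_B\big|\Pi(B|\mathbf x_n,\hat\lambda)-\Pi(B|\mathbf x_n)\big|.$$
When $\Delta_n\to0$, the two methods agree on all credible sets, all functionals and the prediction of the whole future sequence.

Suppose that $\lambda=k$ is a dimension. Priors with different $k$ are then mutually singular, so merging requires the posterior of $k$ to concentrate on a single value. When there is a true model this follows from model selection consistency [7]. In a nonparametric problem there is no true model. The known results locate $k$ only up to a multiplicative factor [18, 19], which leaves polynomially many candidates. Accordingly, the posterior of a linear functional is described in [16] as a mixture of Gaussians over $k$.

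We show that the posterior nevertheless concentrates on a single random value of $k$. For nested models, $E\Delta_n\lesssim1/\sqrt{\log n}$. In Gaussian regression this holds uniformly over all regression functions, and it gives an adaptive Bernstein–von Mises theorem in total variation. In density estimation and classification it holds uniformly over Sobolev balls of any smoothness $\beta>1/2$. The rate cannot be improved. For hyper-priors $\pi(k)\propto e^{-k^\gamma}$, uniform merging holds if $\gamma<1/2$ and fails if $\gamma>1/2$. Random histograms, which are not nested, merge at a polynomial rate. For the Gaussian priors of [18] with a scale or regularity hyper-parameter, $\Delta_n\to1$.

The concentration is produced by the noise, as in the overconfidence of posterior probabilities observed for a fixed number of misspecified models [12, 20]. For nested models the log marginal likelihood is close to a random walk with an unknown drift, and we must rule out near ties for its maximum. This is in the spirit of the isolation lemma [11]. The top gap of symmetric i.i.d. walks is studied in [9], and bounds for Gaussian processes with arbitrary drift are given in [3, 13]. The Gaussian bounds grow with the size of the index set. With $n^c$ candidates and steps of standard deviation $\sqrt{\log n}$, even a factor $\sqrt{\log n^c}$ makes them uninformative. We prove a bound without such a factor. For non-nested models we use instead an exact leave-one-out identity, valid for arbitrary priors.

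The general results are Theorems 2.1 and 2.2 in Section 2. They are applied in Section 3, which also contains the negative results. The theorems are proved in Section 4, and the remaining proofs are in the appendices.

### 1.1. Notations and setup

We write $L=\log n$. The constants $c,C>0$ may change from line to line and depend only on the constants in the assumptions, as do those implied by $\lesssim$ and $\asymp$. We take $n$ large throughout.

The Euclidean norm is $|\cdot|$ and the operator norm is $\|\cdot\|$. In $\mathbb R^K$, $V_k$ is the span of the first $k$ coordinate vectors, $P_k$ is the projection on $V_k$, and $Q_{k,k'}=P_{k'}-P_k$. The squared Hellinger distance is $h^2(p,q)=\int(\sqrt p-\sqrt q)^2$. Sobolev balls are denoted by $\mathcal S_\beta(L_0)=\{\theta:\sum_jj^{2\beta}\theta_j^2\le L_0\}$.

When $\lambda=k$ is discrete, $\Lambda_n$ is finite and is the support of $\pi$. The posterior probabilities of the models are $w_k\propto\pi(k)m(k)$. Then
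$$\Delta_n\le1-w_{\hat k},\tag{1.1}$$
with equality if the priors $\Pi(\cdot|k)$ are mutually singular.

## 2. Asymptotic behaviour of the posterior distribution of the hyper-parameter

### 2.1. Nested families

Let $\Lambda_n\subset\{1,\dots,K\}$ with $K\le n$. We consider the following assumptions, in which $\kappa\in(0,1)$ and $\sigma>0$ are constants.

- **(A1)** There are a statistic $W\in\mathbb R^K$, a deterministic function $\Phi$ and deterministic numbers $c_j\in[\kappa L,L/\kappa]$ with the following property. Set
$$\tilde m(k)=e^{-c_1-\dots-c_k}\int_{V_k}e^{\langle W,u\rangle-\Phi(u)}\,du.\tag{2.1}$$
With probability at least $1-L^{-1/2}$, and after multiplying $m$ by a factor free of $k$, we have $\max_{\Lambda_n}|m-\tilde m|\le n^{-K}\max_{\Lambda_n}\tilde m$.
- **(A2)** $\Phi$ is twice continuously differentiable and $\|\nabla^2\Phi-I\|\le L^{-4}$ on $\mathbb R^K$.
- **(A3)** On a possibly enlarged probability space, $W=W_0+\sigma Z+e$, where $Z\sim N(0,I_K)$ is independent of $W_0$ and $P(|e|>L^{-2})\le L^{-1/2}$.

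Condition (A1) describes nested exponential families in standardized coordinates, with $c_j$ the price of one more dimension. Condition (A2) controls only the relative variation of the curvature, so the errors of the quadratic and Laplace approximations may diverge. Condition (A3) asks that the statistic contain a Gaussian component. Since $W_0$ is arbitrary, it does not require the model to be well specified.

The regularity of the hyper-prior is measured by
$$\omega(\ell)=\max_{k,k'\in\Lambda_n,\ |k-k'|\le\ell}\Big|\log\frac{\pi(k)}{\pi(k')}\Big|,\qquad A_n=\sum_{i\ge0}2^{-i/2}\omega(2^i).$$

**Theorem 2.1.** *Under (A1)–(A3) there is a constant $C$, depending only on $\kappa$ and $\sigma$, such that*
$$E\Delta_n\le E(1-w_{\hat k})\le C\,\frac{1+A_n}{\sqrt{\log n}}.$$

The proof is given in Section 4.1. The bound involves neither the number of models nor any smoothness, self-similarity or signal strength condition.

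### 2.2. Well separated families

Now let $X_1,X_2,\dots$ be i.i.d. with an everywhere positive density $f_0$. Consider any finite family of priors on densities with positive and finite marginal likelihoods. Let $p_k$ be the predictive density under the $k$th prior given $X_1,\dots,X_n$. Let $p_k^{(-i)}$ be the one given $X_1,\dots,X_{n+1}$ with $X_i$ removed. Define the centred statistic
$$\mathrm{CV}_k=\frac1{n+1}\sum_{i=1}^{n+1}\Big(\frac{p_k^{(-i)}(X_i)}{f_0(X_i)}-1\Big).$$

**Theorem 2.2.** *For every hyper-prior,*
$$E\sum_{k,k'}w_kw_{k'}h^2(p_k,p_{k'})\le2E\max_k\mathrm{CV}_k.\tag{2.2}$$
*Moreover, with $\Omega=\log(\max\pi/\min\pi)$ and for every $s>0$,*
$$E(1-w_{\hat k})\le(1+\Omega)\Big\{P\Big(\min_{k\ne k'}h^2(p_k,p_{k'})<s\Big)+\frac2sE\max_k\mathrm{CV}_k\Big\}.\tag{2.3}$$

The proof is given in Section 4.2. The left side of (2.2) plays the role of the variance term in Leung and Barron's unbiased risk formula for Gaussian mixing of estimators [8].

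## 3. Application to sequence parameters and histograms

### 3.1. The priors

We consider the four families of [18].

- **(T1)** Sieve prior, with $\lambda=k$. The coefficients $\theta_1,\dots,\theta_k$ are i.i.d. with density $g$ and the others vanish. We assume that $g>0$ and that $\log g$ has a bounded continuous second derivative, as for the normal, logistic and Student densities.
- **(T2)** Gaussian prior, with independent $\theta_j\sim N(0,\tau^2j^{-2\alpha-1})$ for $j\le n$, and hyper-parameter $\tau$.
- **(T3)** The same prior with hyper-parameter $\alpha$.
- **(T4)** Histogram on $[0,1]$ with $k$ equal bins and Dirichlet$(\alpha,\dots,\alpha)$ weights, with $\alpha>0$ fixed and $\lambda=k$.

### 3.2. Application to the regression model

Let $\mathbf x_n\sim N(f_0,\Sigma)$ in $\mathbb R^n$. The working model is $N(\Xi\theta,I)$ for an $n\times K$ design matrix $\Xi$, whose first $k$ columns are denoted by $\Xi_k$.

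**Proposition 3.1.** *Consider prior (T1). Assume, for a constant $a>0$, that $\Sigma\succeq aI$ and that the eigenvalues of $\Xi^T\Xi$ lie in $[n^a,n^{1/a}]$. Then*
$$\sup_{f_0\in\mathbb R^n}E\Delta_n\lesssim(1+A_n)/\sqrt{\log n}.$$
*Assume in addition that $\Sigma=I$, $\Xi^T\Xi\succeq anI$, $|f_0|^2\le n/a$ and $K\le n/L$. Let $\hat\theta_k$ be the least squares estimator in model $k$. Then the same bound holds for the expected total variation distance between the hierarchical posterior and*
$$N\big(\hat\theta_{\hat k},(\Xi_{\hat k}^T\Xi_{\hat k})^{-1}\big).$$

The proof is in Section B.1. In this setting, hierarchical credible sets are asymptotically those obtained by selecting a model and then ignoring the selection.

### 3.3. Choice of the hyper-prior

The quantity $A_n$ is bounded for the uniform hyper-prior and for $\pi(k)\propto k^{-s}$. It is also bounded for $\pi(k)\propto e^{-k^\gamma}$ with $0<\gamma<1/2$, since then $\omega(\ell)\le\ell^\gamma$. The next result shows that both the rate and the exponent $1/2$ are sharp. We use the white noise model
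$$y_j=\sqrt n\,\theta_{0,j}+Z_j,\qquad j\le n,\tag{3.1}$$
which is the case $\Xi=\sqrt nI$ of Section 3.2.

**Proposition 3.2.** *Consider (3.1) and prior (T1), with $g$ standard normal and $\Lambda_n=\{1,\dots,n\}$. Fix $\beta,L_0>0$.*

(i) *If $\log\{\pi(1)/\pi(2)\}$ is bounded, then $\sup_{\theta_0\in\mathcal S_\beta(L_0)}E\Delta_n\gtrsim1/\sqrt{\log n}$.*

(ii) *If $\log\{\pi(k)/\pi(k+1)\}\ge c_0k^{\gamma-1}$ for $k_0\le k<n$, with constants $k_0$, $c_0>0$ and $\gamma\in(1/2,1]$, then $\sup_{\theta_0\in\mathcal S_\beta(L_0)}E\Delta_n\to1$.*

(iii) *If the condition in (ii) holds with $\gamma=1$, then $E\Delta_n\to1$ at every fixed truth $\theta_{0,j}=j^{-b}$ with $b>1/2$.*

The proof is in Section B.2. Part (iii) covers the geometric and Poisson hyper-priors, which are standard choices for rate adaptation. We do not settle the boundary case $\gamma=1/2$.

**Remark 3.1.** In Proposition 3.1, formula (2.1) is exact. For a geometric or Poisson hyper-prior on $\{1,\dots,K\}$ we may therefore absorb $\log\{\pi(j-1)/\pi(j)\}$ into $c_j$. Theorem 2.1 then shows that the hierarchical posterior still concentrates on one model. Merging fails because this model is not the MMLE.

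### 3.4. Application to density estimation and classification

Suppose that, up to a constant, the log-likelihood is $\langle T,\theta\rangle-\Psi(\theta)$ for $\theta\in\mathbb R^K$. Here $\Psi$ is smooth and convex, and $T=\sum_{i\le n}T_i$ is a sum of independent vectors. Assume that there are a point $\theta^*$ and a constant $C_0$ such that the following hold.

- **(B1)** $\|\theta^*\|_1\le C_0$, $|T_i-ET_i|^2\le C_0K$ and $|\nabla\Psi(\theta^*)-ET|^2\le C_0nK$.
- **(B2)** The eigenvalues of $\nabla^2\Psi(\theta^*)/n$ and of $\operatorname{Cov}(T)/n$ lie in $[1/C_0,C_0]$.
- **(B3)** $\nabla^2\Psi(\theta)\preceq e^{C_0\|\theta-\theta'\|_1}\nabla^2\Psi(\theta')$ for all $\theta,\theta'$.

Two examples are built on a uniformly bounded orthonormal system $(\phi_j)$ in $L_2[0,1]$. The first is the log-linear density model $f_\theta\propto\exp(\sum_j\theta_j\phi_j)$, where we require $\int\phi_j=0$. The second is binary regression with i.i.d. uniform covariates and log odds $\sum_j\theta_j\phi_j$.

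**Proposition 3.3.** *Consider prior (T1) with $K=\max\Lambda_n\le\sqrt n/L^5$. Under (B1)–(B3),*
$$E\Delta_n\lesssim(1+A_n)/\sqrt{\log n}.$$
*In both examples, with $K=\lfloor\sqrt n/L^5\rfloor$, this bound holds uniformly over $\theta_0\in\mathcal S_\beta(L_0)$ for every $\beta>1/2$.*

The proof is in Section B.3. The range $\beta>1/2$ is the one in which [18] obtained contraction rates in the log-linear model.

### 3.5. Random histograms

Let $H_k$ be the orthogonal projection of $L_2[0,1]$ on the functions that are constant on $k$ equal bins. Put $b_k=\|f_0-H_kf_0\|_2$.

**Proposition 3.4.** *Assume that $f_0$ is bounded away from zero and infinity, and that $b_k\asymp k^{-\beta}$ for some $\beta\in(0,1]$. Consider prior (T4) with $\Lambda_n=\{1,\dots,K\}$, $n^{1/(2\beta+1)}\le K\le n/L^2$ and $\Omega\lesssim L$. Then*
$$E\Delta_n\lesssim(\log n)^{4+1/\beta}\,n^{-1/(4\beta+2)}.$$

The proof is in Section B.4. Every positive, non-constant $C^1$ density satisfies the assumption with $\beta=1$.

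### 3.6. Gaussian priors

Without truncation at $n$, a draw from (T2) or (T3) determines the hyper-parameter, by the law of large numbers. Hence $\Delta_n=1$ for every atomless hyper-prior. Truncation does not remove this obstruction.

In model (3.1), the prior variance of $\sqrt n\theta_j$ has the form $s_je^{\lambda a_j}$. For (T2) we take $\lambda=\log\tau^2$ and $a_j=1$. For (T3) we take $\lambda=-2\alpha L$ and $a_j=(\log j)/L$. Set
$$q_j(\lambda)=\frac{s_je^{\lambda a_j}}{1+s_je^{\lambda a_j}},\qquad D=\sum_{j\le n}q_j(\hat\lambda),\qquad r=(1+D)^{-1/2}.$$

**Proposition 3.5.** *Let $\hat\lambda$ be an interior maximizer of $m$. Suppose that the hyper-prior density of $\lambda$ is positive and varies by a factor at most $M$ on $[\hat\lambda-r,\hat\lambda+r]$. Then, for every data set,*
$$\Delta_n\ge1-CM\Big(\frac{1+D}n\Big)^{1/3}.$$

The proof is in Section B.5. The effective dimension $D$ is $o(n)$ for (T2) on the range $\tau\le n^{\alpha/2}$ used in [18]. It is $o(n)$ for (T3) whenever $\hat\alpha$ stays away from zero.

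## 4. Proofs

### 4.1. Proof of Theorem 2.1

We may assume $A_n\le\sqrt L$, so that $\omega(\ell)\le\sqrt{2L\ell}$. Put
$$G_k(w)=\log\int_{V_k}e^{\langle w,u\rangle-\Phi(u)}du,\qquad G_0=-\Phi(0),\qquad F_k=G_k-\sum_{j\le k}c_j.$$
Then $\log\tilde m(k)=F_k(W)$. We condition on $W_0=w_0$. The first lemma, proved in Appendix A, replaces $F$ by a random walk.

**Lemma 4.1.** *There are numbers $\mu_j,\beta_j$, depending on $w_0$, with the following properties. Set*
$$Y_j=\mu_j+\sigma Z_j,\qquad S_k=\sum_{j\le k}(Y_j^2/2-\beta_j),\qquad d(k,k')=\sum_{k<j\le k'}(1+\mu_j^2).$$
*Then*
$$\mu_j^2/4-CL\le E(S_j-S_{j-1})\le\mu_j^2-\kappa L/2.\tag{4.1}$$
*Moreover, with probability at least $1-2/n$, for all $k<k'$ and all $|e|\le L^{-2}$,*
$$\big|(F_{k'}-F_k)(w_0+\sigma Z+e)-(S_{k'}-S_k)\big|\le\eta\sqrt{d(k,k')},\qquad\eta=CL^{-3/2}.\tag{4.2}$$

We need two facts about a vector $Y=\mu+\sigma Z$ in $\mathbb R^\ell$. With $d=\ell+|\mu|^2$,
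$$P\big(\big||Y|^2-E|Y|^2\big|\ge t\big)\le2e^{-c\min(t^2/d,\,t)},\tag{4.3}$$
$$\sup_xP\big(\big||Y|^2-x\big|\le t\big)\le Ct/\sqrt d\qquad(t\ge1).\tag{4.4}$$
The first is Bernstein's inequality. For the second we may assume that $d\ge8$ and that $\mu$ points along the first axis. If $|\mu|^2\ge d/2$, condition on $Y_2,\dots,Y_\ell$. The event $Y_1<|\mu|/2$ has probability $O(1/|\mu|)$, and off this event the density of $Y_1^2$ is $O(1/|\mu|)$. Otherwise $\ell>d/2$. We then condition on $Y_1$ and use that the $\chi^2_{\ell-1}$ density is $O(\ell^{-1/2})$.

In the rest of this section all maxima are over indices in $\Lambda_n$. The maximizers of $S$ are almost surely unique, and $k^*$ denotes the global one. For $k<k'$ and $\ell=k'-k$, define the margin
$$H(k,k')=H(k',k)=M+2\log\ell+\omega(\ell)+\eta\sqrt{d(k,k')}.$$

**Lemma 4.2.** *For $1\le M\le\sqrt L$,*
$$P\big(S_k\ge S_{k^*}-H(k,k^*)\text{ for some }k\ne k^*\big)\lesssim(M+A_n)/\sqrt L.$$

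*Proof.* Suppose that such an index exists to the right of $k^*$, and let $k'$ be the largest one. The margin increases away from $k^*$, so for $i>k'$,
$$S_i<S_{k^*}-H(k^*,i)\le S_{k^*}-H(k^*,k')\le S_{k'}.$$
A symmetric argument applies on the left. Hence the event implies that there is a *critical pair* $k<k'$, by which we mean that:

- $k$ maximizes $S$ on $[1,k]$ and $k'$ maximizes $S$ on $[k',K]$;
- $k^*\in\{k,k'\}$;
- $|S_{k'}-S_k|\le H(k,k')$.

Write $d=d(k,k')$ and $\ell=k'-k$. Call the pair *balanced* if $\kappa L\ell/4<d<C_1L\ell$, for a large constant $C_1$. This property is deterministic.

*Unbalanced pairs.* By (4.1), $|E(S_{k'}-S_k)|\gtrsim d+L\ell$, whereas $H(k,k')=o(d+L\ell)$ uniformly. By (4.3), the third property of a critical pair has probability at most $2e^{-cL\ell}$. The first property involves only the increments outside $(k,k']$, so it is independent of the third. It also implies $k^*\in[k,k']$. For each $\ell$, the index $k^*$ belongs to at most $\ell+1$ intervals $[k,k+\ell]$. So the probability that some unbalanced pair is critical is at most
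$$\sum_{\ell\ge1}2e^{-cL\ell}\sum_kP(k^*\in[k,k+\ell])\le\sum_{\ell\ge1}2(\ell+1)e^{-cL\ell}\lesssim n^{-c}.$$

*Balanced pairs.* Fix a power of two $r$, and consider the balanced pairs with $2r\le d<4r$. They satisfy $\ell\le\ell_r=16r/(\kappa L)$, so their margin is at most
$$H_r=M+2\log\ell_r+\omega(\ell_r)+2\eta\sqrt r.$$
Partition $\Lambda_n$ into the cells $J_i=\{k:ir\le d(0,k)<(i+1)r\}$. Such a pair lies in cells $J_i,J_{i'}$ with $2\le i'-i\le4$.

For two nonempty cells of this kind, put $s=\max J_i$ and $t=\min J_{i'}$, so that $d(s,t)\ge r$. Let $M^-$ and $M^+$ be the maxima of $S$ on $[1,s]$ and on $[t,K]$. Let $\mathcal E_{i,i'}$ be the event that they are attained in $J_i$ and $J_{i'}$, respectively. A critical pair in $J_i\times J_{i'}$ forces $\mathcal E_{i,i'}$. It also forces $|M^+-M^-|\le H_r$, because both maxima lie in $[S_{k^*}-H_r,S_{k^*}]$.

The event $\mathcal E_{i,i'}$ and the variable $M^+-M^--(S_t-S_s)$ depend only on the increments outside $(s,t]$. Conditioning on these increments and using (4.4) gives
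$$P\big(\mathcal E_{i,i'},\ |M^+-M^-|\le H_r\big)\lesssim\frac{H_r}{\sqrt r}P(\mathcal E_{i,i'})\le\frac{H_r}{\sqrt r}P(k^*\in J_i\cup\dots\cup J_{i'}).$$
Each cell belongs to at most twelve of these unions. The sum over $(i,i')$ is therefore $O(H_r/\sqrt r)$, whatever the number of cells.

Balanced pairs occur only when $1\le\ell_r\le CK$, which leaves $O(L)$ values of $r$. Summing over them gives
$$\sum_r\frac{H_r}{\sqrt r}\lesssim\frac1{\sqrt L}\sum_{i\ge0}2^{-i/2}\{M+i+\omega(2^{i+1})\}+\eta L\lesssim\frac{M+A_n}{\sqrt L}.\qquad\square$$

We now finish the proof of the theorem. Let $2\le M\le\sqrt L$. Suppose that the event of Lemma 4.2 fails, that (4.2) holds, and that $|e|\le L^{-2}$. Then
$$\sum_{k\ne k^*}e^{\omega(|k-k^*|)}\frac{\tilde m(k)}{\tilde m(k^*)}\le2e^{-M}\sum_{\ell\ge1}\ell^{-2}\le4e^{-M}.$$
In particular, $k^*$ maximizes $\tilde m$. We have $Ke^{\sqrt{2LK}}n^{-K}\le n^{-1/2}$. So on the event in (A1), the same sum with $m$ in place of $\tilde m$ is at most $5e^{-M}<1$. It follows that $\hat k=k^*$ and $1-w_{\hat k}\le5e^{-M}$.

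All these bounds are uniform in $w_0$. Hence
$$P(1-w_{\hat k}>5e^{-M})\lesssim(M+A_n)/\sqrt L,\qquad2\le M\le\sqrt L.$$
Summing over integer values of $M$, we obtain
$$E(1-w_{\hat k})\lesssim\sum_{M\ge2}e^{-M}\frac{M+A_n}{\sqrt L}+e^{-\sqrt L}\lesssim\frac{1+A_n}{\sqrt L}.\qquad\square$$

### 4.2. Proof of Theorem 2.2

Let $\bar p=\sum_kw_kp_k$. The posterior probabilities after $n+1$ observations are $w_k^+=w_kp_k(X_{n+1})/\bar p(X_{n+1})$, and they are symmetric functions of $X_1,\dots,X_{n+1}$. By exchangeability, and then by integrating over $X_{n+1}$,
$$E\sum_kw_k^+\mathrm{CV}_k=E\sum_kw_k^+\frac{p_k(X_{n+1})}{f_0(X_{n+1})}-1=E\int\sum_kw_k\frac{(p_k-\bar p)^2}{\bar p}.$$
The left side is at most $E\max_k\mathrm{CV}_k$. Pointwise,
$$\sum_{k,k'}w_kw_{k'}(\sqrt{p_k}-\sqrt{p_{k'}})^2\le2\sum_kw_k(\sqrt{p_k}-\sqrt{\bar p})^2\le2\sum_kw_k\frac{(p_k-\bar p)^2}{\bar p}.$$
This proves (2.2).

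For $t\in[0,1]$, let $w_k(t)\propto\pi(k)^tm(k)$ and $U_t=\sum_{k\ne k'}w_k(t)w_{k'}(t)$. Apply (2.2) to the hyper-prior proportional to $\pi^t$. It shows that $EU_t$ is at most the expression in braces in (2.3).

Since $\hat k$ maximizes $w_k(0)$, we have $1-w_{\hat k}(0)\le U_0$. Also,
$$|w_{\hat k}'(t)|\le\Omega\,w_{\hat k}(t)\{1-w_{\hat k}(t)\}\le\Omega U_t.$$
Hence $1-w_{\hat k}\le U_0+\Omega\int_0^1U_t\,dt$, which gives (2.3). $\square$

## Appendix A. Proof of Lemma 4.1

Put $\delta=L^{-4}$. We use three standard properties of a probability measure $\nu\propto e^{-U}$ with $\|\nabla^2U-I\|\le\delta$ [1, 2].

- The eigenvalues of its covariance lie in $[(1+\delta)^{-1},(1-\delta)^{-1}]$.
- The potentials of its marginals satisfy the same Hessian bound.
- By the logarithmic Sobolev and Talagrand inequalities, the Wasserstein distance satisfies
$$\mathcal W_2(\nu',\nu)^2\le(1-\delta)^{-2}\int|\nabla\log(d\nu'/d\nu)|^2d\nu'.$$

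We also use Pisier's Gaussian inequality [15]:
$$\|f(Z)-Ef(Z)\|_p\le C\sqrt p\,\|\nabla f(Z)\|_p,\qquad p\ge2.\tag{A.1}$$

**Step 1: posterior means.** Let $\nu_k\propto e^{\langle w,u\rangle-\Phi(u)}$ on $V_k$, with $\nu_0$ the point mass at zero. Its mean is $\bar u_k=\nabla G_k(w)$. Write $\nabla\Phi(u)=u+\Gamma(u)$, so that $\Gamma$ is $\delta$-Lipschitz. Set $v_k=w-\int\Gamma\,d\nu_k$. Integration by parts gives $\bar u_k=P_kv_k$.

Fix $k<k'$, and write $Q=Q_{k,k'}$ and $\ell=k'-k$. Under $\nu_{k'}$, consider the conditional law of $P_ku$ given $Qu=z$. The gradient of its log density ratio with respect to $\nu_k$, at a point $x$, is $P_k\{\Gamma(x)-\Gamma(x+z)\}$. This conditional law is therefore within $\mathcal W_2$ distance $\delta|z|/(1-\delta)$ of $\nu_k$. Consequently,
$$\mathcal W_1(\nu_{k'},\nu_k)\le(1-\delta)^{-1}\int|Qu|\,d\nu_{k'}\le2(|Qv_{k'}|^2+\ell)^{1/2},$$
and so
$$|v_{k'}-v_k|\le2\delta(|Qv_{k'}|^2+\ell)^{1/2}.\tag{A.2}$$

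**Step 2: dyadic induction.** Let $y_j=y_j(w)$ be the $j$th coordinate of $\bar u_j$, which is also that of $v_j$. Put $s_{k,k'}^2=|Q_{k,k'}y|^2+k'-k$. This quantity is additive over adjacent intervals. We claim that, for $0\le i\le\lceil\log_2K\rceil$,
$$|Q_{k,k'}(v_{k'}-y)|\le4\delta i\,s_{k,k'}\qquad\text{whenever }k'-k\le2^i.\tag{A.3}$$
The argument is of Rademacher–Menshov type. The left side vanishes when $k'-k=1$. Otherwise, split the interval at a point $t$ into two parts of length at most $2^{i-1}$, and write
$$Q_{k,k'}(v_{k'}-y)=Q_{k,t}(v_t-y)+Q_{t,k'}(v_{k'}-y)+Q_{k,t}(v_{k'}-v_t).$$
The first two terms are orthogonal, so by induction their sum has norm at most $4\delta(i-1)s_{k,k'}$. By (A.2) and induction, the third has norm at most
$$2\delta\{1+4\delta(i-1)\}s_{t,k'}\le4\delta s_{k,k'}.$$
This proves (A.3). Since $\bar u_{k'}-\bar u_k-Qy=P_k(v_{k'}-v_k)+Q(v_{k'}-y)$, the bounds (A.2) and (A.3) give, for every $w$,
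$$|\bar u_{k'}-\bar u_k-Qy|\lesssim\delta L\,s_{k,k'}.\tag{A.4}$$

**Step 3: the random walk.** Evaluate all functions at $w=w_0+\sigma Z$. Define $\mu_j=Ey_j$, and choose $\beta_j$ so that $E(S_j-S_{j-1})=E(F_j-F_{j-1})$.

The gradient of $y_j$ is the $j$th column of the covariance of $\nu_j$. It is therefore within $2\delta$ of the $j$th unit vector. Since $y_j-Y_j$ is centred, (A.1) with $p=L$ gives $\|y_j-Y_j\|_L\lesssim\delta\sqrt L$. With $d=d(k,k')$, Minkowski's inequality yields
$$\|Q(y-Y)\|_L\lesssim\delta\sqrt{L\ell},\qquad\|s_{k,k'}\|_L\lesssim\sqrt{Ld}.$$

The remainder $R=F_{k'}-F_k-(S_{k'}-S_k)$ is centred, and its gradient in $Z$ is $\sigma(\bar u_{k'}-\bar u_k-QY)$. By (A.4) and (A.1),
$$\|R\|_L\lesssim\delta L^2\sqrt d=L^{-2}\sqrt d.$$
A random variable exceeds $e^3$ times its $L$th moment norm with probability at most $n^{-3}$. So, with probability at least $1-2/n$, for all pairs simultaneously,
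$$|R|\lesssim L^{-2}\sqrt d,\qquad s_{k,k'}\lesssim\sqrt{Ld}.$$

Each map $\bar u_k$ is 2-Lipschitz in $w$, and $|\bar u_{k'}-\bar u_k|\le2s_{k,k'}$ by (A.4). Adding $e$ to $w$ therefore changes $F_{k'}-F_k$ by at most $|e|(2s_{k,k'}+4|e|)\lesssim L^{-3/2}\sqrt d$. This proves (4.2).

**Step 4: the drift.** Let $e^{-\varphi}$ be the marginal density of $u_j$ under $\nu_j$. Then $G_j-G_{j-1}=\varphi(0)$ and $|\varphi''-1|\le\delta$. The minimizer $t_0$ of $\varphi$ therefore satisfies $|\varphi(t_0)|\le C$, and it is within a constant of the mean $y_j$. Expanding $\varphi$ at $t_0$ gives
$$y_j^2/4-C\le G_j-G_{j-1}\le y_j^2+C.$$
We take expectations, use $\operatorname{Var}y_j\le C$, and subtract $c_j$. This proves (4.1). $\square$

## Appendix B. Proof of the Propositions

For prior (T1), set $V(\theta)=\sum_{j\le K}\log\{g(0)/g(\theta_j)\}$. The prior density on $V_k$ is $g(0)^ke^{-V}$, and
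$$\|\nabla^2V\|\lesssim1,\qquad|\nabla V(\theta)|^2\lesssim K+|\theta|^2,\qquad|V(\theta)|\lesssim\|\theta\|_1+|\theta|^2.$$
An upper triangular matrix $B$ with positive diagonal preserves each $V_k$. The substitution $u=B\theta$ thus produces the factor $e^{-c_1-\dots-c_k}$ in (2.1), with $c_j=\log\{B_{jj}/g(0)\}$. The entries $B_{jj}$ are eigenvalues of $B$, so they lie between its extreme singular values.

### B.1. Proof of Proposition 3.1

Take the Cholesky factorization $\Xi^T\Xi=B^TB$, and put
$$W=B^{-T}\Xi^T\mathbf x_n,\qquad\Phi(u)=|u|^2/2+V(B^{-1}u).$$
Then $m$ is proportional to $\tilde m$ and $c_j\asymp L$. Moreover $\|\nabla^2\Phi-I\|\lesssim n^{-a}$. The vector $W$ is Gaussian with covariance at least $aI$, so (A3) holds with $e=0$. Theorem 2.1 gives the first claim.

In the coordinates $u$, the normal law attached to model $k$ is $N(P_kW,P_k)$. The posterior in model $k$ is strongly log-concave, and its density with respect to this law is proportional to $e^{-V(B^{-1}u)}$. By the logarithmic Sobolev and Pinsker inequalities, their squared total variation distance is at most
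$$C\int|B^{-T}\nabla V(B^{-1}u)|^2\,dN(P_kW,P_k)(u)\lesssim\frac Kn+\frac{|W|^2}{n^2}.$$
This bound does not depend on $k$. Since $E|W|^2\lesssim n$ and $K\le n/L$, the second claim follows. $\square$

### B.2. Proof of Proposition 3.2

Put $\mu_j=\sqrt n\theta_{0,j}$ and $\rho=n/(n+1)$. The increments of $\log m$ are the independent variables
$$\xi_j=\{\rho y_j^2-\log(n+1)\}/2,$$
and equality holds in (1.1).

(i) Take $\rho\mu_2^2=\log(n+1)$ and all other $\mu_j=0$. Then $\theta_0\in\mathcal S_\beta(L_0)$ and $P(|\xi_2|\le1)\gtrsim L^{-1/2}$. For $j\ge3$ we have $Ee^{\xi_j/2}\le\sqrt2n^{-1/4}$. By Markov's inequality, all the sums $\xi_3+\dots+\xi_k$ are negative with probability tending to one, independently of $\xi_2$. On both events $\hat k\in\{1,2\}$, and
$$1-w_{\hat k}\ge\min(w_1,w_2)/(w_1+w_2)\ge c.$$

(ii) and (iii). Suppose that there are $\epsilon\in(0,1]$ and integers $k_1<k_2<k_3\le n$ such that:

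- $E\xi_j\ge\epsilon$ for $j\le k_3$;
- $E\xi_j+\log\{\pi(j)/\pi(j-1)\}\le-\epsilon$ and $\mu_j^2\lesssim L$ for $j>k_1$;
- $\epsilon^2\min(k_2-k_1,k_3-k_2)\ge L^3$.

We show that then $E\Delta_n\to1$. For $k\le k_2$, the mean $t$ of $\log\{m(k_3)/m(k)\}$ is at least $\epsilon(k_3-k)$, and $\sum_{k<j\le k_3}(1+\mu_j^2)\lesssim Lt/\epsilon$. By (4.3), $P\{m(k)\ge m(k_3)\}\le2e^{-cL^2}$. For $k>k_2$, (4.3) gives in the same way
$$P\{\log(w_k/w_{k_1})\ge-\epsilon(k-k_1)/2\}\le2e^{-cL^2}.$$
By a union bound, with probability tending to one, $\hat k>k_2$ and $w_{\hat k}\le e^{-L^3/2}$.

It remains to choose the parameters. We may assume $c_0\le1$.

For (ii), take $k_1=\lceil L^{4/(2\gamma-1)}\rceil$, $k_2=2k_1$, $k_3=3k_1$ and $\epsilon=c_0k_3^{\gamma-1}/2$. Choose $\mu_j$ so that $E\xi_j=\epsilon$ for $j\le k_3$, and put $\mu_j=0$ for $j>k_3$. The three conditions hold, and $\sum_jj^{2\beta}\theta_{0,j}^2\lesssim k_3^{2\beta+1}L/n\to0$.

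For (iii), $E\xi_j=\{\rho(nj^{-2b}+1)-\log(n+1)\}/2$ decreases in $j$. It takes the values $2c_0/3$ and $c_0/3$ at real points $x_1<x_3$, where $x_1\asymp(n/L)^{1/(2b)}$ and $x_3-x_1\asymp x_1/L$. Take $k_1=\lceil x_1\rceil$, $k_3=\lfloor x_3\rfloor$, $k_2=\lfloor(k_1+k_3)/2\rfloor$ and $\epsilon=c_0/3$. $\square$

### B.3. Proof of Proposition 3.3

Factorize $\nabla^2\Psi(\theta^*)=B^TB$ with $B$ upper triangular, and put
$$u^*=B\theta^*,\qquad W=B^{-T}T,\qquad\Phi_0(u)=(\Psi+V)(B^{-1}u).$$
Then $m$ is given by (2.1) with $\Phi_0$ in place of $\Phi$, and $c_j=L/2+O(1)$.

*Condition (A3).* We use Theorem 2.1 of Mies and Steland [10], which extends a result of [5], with moment order $\log n$. It states that a sum of $n$ independent centred vectors in $\mathbb R^K$, $K\le n$, of norm at most $b$ can be coupled with a Gaussian vector of the same covariance with mean squared error at most $CKb^2\log n$. Hence $W$ is the sum of a Gaussian vector with covariance at least $C_0^{-2}I$ and an error $e$ satisfying $E|e|^2\lesssim K^2L/n\le L^{-9}$. This gives (A3).

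*Condition (A2).* Let $R=M\sqrt{KL}$, where $M\ge16$ is a constant chosen below. If $|u-u^*|\le2R$, then
$$\|B^{-1}u-\theta^*\|_1\lesssim MK\sqrt{L/n}\le ML^{-9/2}.$$
By (B3), $\|\nabla^2\Phi_0-I\|\lesssim ML^{-9/2}$ on this ball. Let $q$ be the quadratic function with Hessian $I$ that agrees with $\Phi_0$ to first order at $u^*$. Let $\chi$ be a fixed smooth function equal to one on $[0,1]$ and to zero on $[2,\infty)$. Define
$$\Phi=q+\chi(|u-u^*|/R)(\Phi_0-q).$$
Taylor's formula gives $\|\nabla^2\Phi-I\|\lesssim ML^{-9/2}$ everywhere, which implies (A2).

*Condition (A1).* The integrands of $m(k)$ and $\tilde m(k)$ coincide on the ball $|u-u^*|\le R$. Normalize the likelihood to equal one at $\theta^*$. By (B1) and (B2), with probability at least $1-C/L$,
$$|B^{-T}(T-\nabla\Psi(\theta^*))|\le\sqrt{KL},\qquad\text{and hence}\qquad|W-\nabla\Phi(u^*)|\le2\sqrt{KL}.$$
We work on this event.

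The log-likelihood is at most $-R^2/4$ on the boundary of the ball. By concavity the same bound holds outside it. Since the prior is a probability measure, the outside contributes at most $e^{-R^2/4}$ to $m(k)$.

Outside the ball, the integrand in (2.1) is at most $Ce^{-|u-u^*|^2/4}$. So the outside contributes at most $e^{-R^2/8+CK}$ to $\tilde m(k)$.

Finally, (A2) and $|V(\theta^*)|\lesssim1$ give $\tilde m(K)\ge e^{-KL}$. For $M$ large these three bounds imply (A1), and Theorem 2.1 applies.

*The examples.* Take $\theta^*=(\theta_{0,1},\dots,\theta_{0,K})$, and write $\phi=(\phi_1,\dots,\phi_K)$. Since $\beta>1/2$, we have $\|\theta_0\|_1\lesssim1$, and $nK^{-2\beta-1}$ tends to zero polynomially.

In the density model, $T_i=\phi(X_i)$ and $\nabla^2\Psi(\theta)=n\operatorname{Cov}_{f_\theta}(\phi)$. The bound $\|\log(f_\theta/f_{\theta'})\|_\infty\lesssim\|\theta-\theta'\|_1$ gives (B3). It also shows that $f_{\theta_0}$ and $f_{\theta^*}$ are bounded above and below, which gives (B2). By Bessel's inequality,
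$$|\nabla\Psi(\theta^*)-ET|\le n\|f_{\theta^*}-f_{\theta_0}\|_2\lesssim nK^{-\beta}\le\sqrt{nK},$$
and (B1) follows.

In binary regression we condition on the covariates $t_i$. By Markov's inequality, with probability at least $1-CL^{-10}$,
$$\Big\|\frac1n\sum_i\phi(t_i)\phi(t_i)^T-I\Big\|\le\frac12,\qquad\sum_i\Big(\sum_{j>K}\theta_{0,j}\phi_j(t_i)\Big)^2\le K.$$
Here $T_i=x_i\phi(t_i)$ and $\Psi(\theta)=\sum_i\psi(\langle\theta,\phi(t_i)\rangle)$, with $\psi(x)=\log(1+e^x)$. The true log odds are bounded and $\psi'$ is Lipschitz, so the two displayed bounds give (B1) and (B2). Condition (B3) follows from $|\psi'''|\le\psi''$. $\square$

### B.4. Proof of Proposition 3.4

We use the following consequence of the Giné–Latała–Zinn inequality [6]. Let $k\le n$, and let $\psi(x,y)$ be centred in each variable under $f_0$. Suppose that $|\psi|\lesssim k$, and that the integral of $\psi^2$ in either variable is $O(k)$ uniformly in the other. Then, with probability at least $1-n^{-4}$,
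$$\Big|\sum_{i\ne l}\psi(X_i,X_l)\Big|\lesssim n\sqrt k\,L^2.\tag{B.1}$$

Write $H_k(x,y)$ for the kernel of $H_k$. It equals $k$ when $x$ and $y$ share a bin, and zero otherwise. Let $D=\gamma H_k-\gamma'H_{k'}$, where $k\le k'\le K$ and $\gamma,\gamma'\in[0,1]$. Put $\zeta_i=D(X_i,\cdot)-Df_0$, and let $\bar\zeta$ be the average of these $n$ functions. We have $\|\zeta_i\|_2^2\lesssim k'$, and the covariance operator of $\zeta_i$ is bounded. Apply (B.1) to the off-diagonal terms $\langle\zeta_i,\zeta_l\rangle$ and Hoeffding's inequality to the diagonal ones. With probability at least $1-Cn^{-4}$,
$$n\|\bar\zeta\|_2^2=E\|\zeta_1\|_2^2+O(\sqrt{k'}L^2).\tag{B.2}$$

**Step 1: localization.** The following bounds hold for all $k\le K$ with probability at least $1-C/n$. By Chernoff's inequality, all bin counts $N_j$ are of order $n/k$. Stirling's formula then gives
$$\log\frac{m(k)}{\prod_if_0(X_i)}=\sum_jN_j\log\frac{N_j}{EN_j}+\sum_i\log\frac{H_kf_0}{f_0}(X_i)-\frac k2\log\frac nk+O(k+L).$$
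The first sum is nonnegative and bounded by the chi-square statistic, which is $O(k+L^4)$ by (B.2) with $D=H_k$. By Bernstein's inequality, the second sum lies between $-Cnb_k^2-CL$ and $-cnb_k^2+CL$. Since $\log(n/k)\ge2\log L$, the left side lies between
$$-C(nb_k^2+kL+L^4)\qquad\text{and}\qquad-c(nb_k^2+k)+CL^4.$$

Let $k_n=\lceil n^{1/(2\beta+1)}\rceil$ and $\mathcal K=\{k\le K:nb_k^2+k\le L^2k_n\}$. For $k\notin\mathcal K$ we obtain $m(k)\le e^{-cL^2k_n}m(k_n)$. So $\hat k\in\mathcal K$, and the posterior mass outside $\mathcal K$ is at most $1/n$. It suffices to apply Theorem 2.2 to the family $\mathcal K$, on which
$$k_nL^{-1/\beta}\lesssim k\le L^2k_n.$$

**Step 2: separation.** We first show that the Hilbert–Schmidt norm satisfies
$$\|H_k-H_{k'}\|_{\rm HS}^2\ge k/48\qquad\text{for }k<k'.\tag{B.3}$$
The fractional parts of $ik/k'$, $0\le i<k'$, are equidistributed on the multiples of $1/q$ for some integer $q\ge2$. So at least $k'/4$ of the points $i/k'$ lie in the middle half of a $k$-bin. Each middle half contains at most $3k'/(2k)$ of them, so at least $k/6$ bins are cut in this way. In such a bin, the two kernels differ by $k$ when one argument lies in the first quarter and the other in the last. This gives (B.3).

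The predictive density is
$$p_k=1-\gamma_k+\frac{\gamma_k}n\sum_iH_k(X_i,\cdot),\qquad\gamma_k=\frac n{n+k\alpha}.$$
For $k<k'$ in $\mathcal K$, write $p_k-p_{k'}=a+\bar\zeta$, where $a$ is deterministic and $D=\gamma_kH_k-\gamma_{k'}H_{k'}$. Since $1-\gamma_k\lesssim k/n$, (B.3) gives
$$E\|\zeta_1\|_2^2\ge c\|D\|_{\rm HS}^2-C\gtrsim k.$$
By Bernstein's inequality, $|\langle a,\bar\zeta\rangle|\lesssim\|a\|_2\sqrt{L/n}$ with probability at least $1-n^{-4}$. Together with (B.2), this yields
$$\|p_k-p_{k'}\|_2^2\ge\|\bar\zeta\|_2^2-CL/n\gtrsim k/n.$$
The $p_k$ are uniformly bounded on the event of Step 1. So, with probability at least $1-C/n$, all squared Hellinger distances within $\mathcal K$ exceed $s=ck_nL^{-1/\beta}/n$.

**Step 3: the leave-one-out statistic.** The kernel $\psi(x,y)=\{H_k(x,y)-H_kf_0(y)\}/f_0(y)$ satisfies the assumptions of (B.1). With $f_k=Ep_k$,
$$\mathrm{CV}_k=\frac1{n+1}\sum_i\Big(\frac{f_k}{f_0}(X_i)-1\Big)+\frac1{(n+1)(n+k\alpha)}\sum_{l\ne i}\psi(X_l,X_i).$$
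On $\mathcal K$ we have $\|f_k-f_0\|_2\lesssim b_k+k/n\lesssim L\sqrt{k_n/n}$. Apply Bernstein's inequality to the first term and (B.1) to the second. With probability at least $1-Cn^{-3}$,
$$\max_{\mathcal K}|\mathrm{CV}_k|\lesssim L^3\sqrt{k_n}/n.$$
Since always $|\mathrm{CV}_k|\lesssim n$, the same bound holds in expectation. Inserting it and the value of $s$ in (2.3) gives $E\Delta_n\lesssim L^{4+1/\beta}k_n^{-1/2}$. $\square$

### B.5. Proof of Proposition 3.5

We may assume $D\le n/40$. Write $\hat q_j=q_j(\hat\lambda)$ and $F=\log m$. Since $q_j'=a_jq_j(1-q_j)$ and $0\le a_j\le1$,
$$F'=\frac12\sum_ja_jq_j\{(1-q_j)y_j^2-1\},\qquad|F''|\le\frac12\sum_ja_jq_j(1-q_j)(y_j^2+1).$$
The equation $F'(\hat\lambda)=0$ gives
$$\sum_ja_j\hat q_j(1-\hat q_j)y_j^2\le D.\tag{B.4}$$
Within distance one of $\hat\lambda$, each $q_j(1-q_j)$ changes by a factor at most $e$, so $|F''|\le eD$ there. Hence $F$ varies by a bounded amount on $[\hat\lambda-r,\hat\lambda+r]$. It follows that
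$$\Pi(|\lambda-\hat\lambda|<\epsilon\mid y)\lesssim M\epsilon/r,\qquad0<\epsilon\le r.\tag{B.5}$$

Let $J$ be the set of $j>n/2$ such that $\hat q_j\le1/2$ and $\hat q_jy_j^2\le1/2$. For $j>n/2$ we have $a_j\ge1/2$. By (B.4) and the definition of $D$, it follows that $|J|\ge n/2-10D\ge n/4$. Put
$$U=\sum_{j\in J}\frac{(\sqrt n\theta_j-\hat q_jy_j)^2}{\hat q_j},\qquad\mathcal B=\big\{|U-|J||\le\epsilon|J|/20\big\}.$$
Under $\Pi(\cdot|y,\lambda)$, the summands are independent and distributed as
$$\big\{\sqrt{\rho_j}\,Z_j+(\rho_j-1)\sqrt{\hat q_j}\,y_j\big\}^2,\qquad\rho_j=\frac1{\hat q_j+(1-\hat q_j)e^{-a_j(\lambda-\hat\lambda)}}.$$
There are three cases.

- If $\lambda=\hat\lambda$, then $U\sim\chi^2_{|J|}$.
- If $\lambda\ge\hat\lambda+\epsilon$, then $\rho_j\ge1+\epsilon/6$, so $U$ is stochastically larger than $(1+\epsilon/6)\chi^2_{|J|}$.
- If $\lambda\le\hat\lambda-\epsilon$, then $\rho_j\le1-\epsilon/5$. Each summand has mean at most $\rho_j+(1-\rho_j)/2\le1-\epsilon/10$ and variance at most $4$.

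By Chebyshev's inequality, $\mathcal B$ has probability at least $1-C/(n\epsilon^2)$ in the first case, and at most $C/(n\epsilon^2)$ in the other two. With (B.5), we obtain
$$\Delta_n\ge1-\frac C{n\epsilon^2}-\frac{CM\epsilon}r.$$
The choice $\epsilon=(r/n)^{1/3}\le r$ completes the proof. $\square$
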